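# Lower Bounds for Eigenvalues by Nonconforming Finite Element Methods: A Non-Asymptotic Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Huang and Lin proved that certain nonconforming elements approximate a fixed eigenvalue from below, if a saturation condition holds and the meshsize lies below an unspecified threshold. For the Morley–Wang–Xu elements of order $2m\ge4$ and the enriched Crouzeix–Raviart element, we remove the saturation and regularity hypotheses and quantify the threshold. On quasi-uniform meshes, the unmodified methods give lower bounds for all eigenvalues with $\lambda h^{2m}\le c$, hence for a fixed fraction of the discrete spectrum. The same condition suffices on any shape-regular mesh, however graded, after a fixed number of uniform refinements. For the Morley element we give a condition with numerical constants. We also show that Crouzeix–Raviart eigenvalues can converge from above under uniform refinement of a square. Finally, for $1\le m\le n$, we construct nonconforming Galerkin methods of arbitrary order that give lower bounds without stabilization.

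**Keywords.** Lower bound, eigenvalue, nonconforming element, saturation condition.

## 1. Introduction

Enclosing an eigenvalue of an elliptic operator requires bounds from both sides. Conforming finite elements supply the upper bound, and nonconforming elements have long been observed to supply the lower one. Armentano and Durán [1] proved this for the Crouzeix–Raviart element and singular eigenfunctions. Hu, Huang and Lin [12, Theorem 4.1] gave a general theorem. Under four conditions on the discrete space, a regularity assumption, and the saturation condition $h^{s}\lesssim\|u-u_h\|_h$, it yields $\lambda_h\le\lambda$ for sufficiently small $h$. Saturation was studied further in [15, 18], and Yang, Li and Bi [23] treated the Morley element on locally refined meshes under a modified saturation hypothesis. In these results the eigenvalue is fixed, and the admissible meshsize depends on the eigenfunction in an unknown way.

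Later work obtained guaranteed bounds by changing the output or the method. The bounds of [4, 5, 15, 19] are post-processed values, which are smaller than the computed eigenvalue. The schemes of [6, 7, 8, 16, 20] give lower bounds directly, some of them with arbitrary order. They add a tuned stabilization term and concern second and fourth order operators.

Two questions on the original methods have remained. Carstensen and Puttkammer [6] point out that it is unclear whether a given mesh lies in the asymptotic regime of the Morley element. For smooth eigenfunctions, the asymptotic lower bound property of the Crouzeix–Raviart element is supported by experiments [3, 24], but has been proved only on special meshes [13].

This paper addresses both questions. Its main tool is a saturation estimate that follows from the differential equation alone and is uniform in the eigenvalue. We obtain four results.

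1. The Morley–Wang–Xu and enriched Crouzeix–Raviart eigenvalues are lower bounds under a condition involving only $\lambda_k$ and the mesh (Theorem 4.2 and Corollary 4.3). No regularity, saturation or spectral gap is assumed.
2. On every triangulation of every polygon, the Morley eigenvalue is a lower bound if $125\lambda_kh_{\max}^{10}\le\ell^6$, where $\ell$ is the smallest altitude (Theorem 5.1).
3. The Crouzeix–Raviart element does not have the asymptotic lower bound property in general (Theorem 6.1).
4. There are unstabilized nonconforming elements of arbitrary order that give lower bounds on all shape-regular meshes with $\lambda_kh_{\max}^{2m}\le c$ (Theorem 7.2). For $m\ge3$ we know of no earlier method whose eigenvalues are guaranteed lower bounds.

Section 2 fixes the setting, and Section 3 gives an abstract criterion. Sections 4–7 prove the four results in turn, and Section 8 comments on their limits. The saturation estimate is proved in the appendix.

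## 2. Eigenvalue problems and their nonconforming approximations

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded Lipschitz polyhedron. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm, with a subscript for sets other than $\Omega$. Put
$$a(u,v)=(\mathcal CD^mu,D^mv),\qquad b(u,v)=(\rho u,v),$$
and let $A$ be the differential operator associated with $a$. The problem
$$a(u,v)=\lambda\,b(u,v)\quad\text{for all }v\in V \tag{2.1}$$
has eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$ and $b$-orthonormal eigenfunctions $u_i$. Set $E_k=\operatorname{span}\{u_1,\dots,u_k\}$.

Let $\mathcal T_h$ be a conforming shape-regular simplicial mesh. The function $h$ equals $h_K=\operatorname{diam}K$ on $K\in\mathcal T_h$, and its extreme values are $h_{\min}$ and $h_{\max}$. We consider two cases, each with a shape function space $\mathcal P$ and an index $j$.

**Case I (Morley–Wang–Xu elements [22]).** Here $2\le m\le n$ and $V=H_0^m(\Omega)$. The tensor $\mathcal C$ is constant, symmetric and positive definite, and $\rho$ is positive with $\rho,1/\rho\in L^\infty$. We take $\mathcal P=P_m$ and $j=0$.

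**Case II (enriched Crouzeix–Raviart element [12]).** Here $m=1$, $\mathcal C=I$ and $\rho=1$. The space $V$ consists of the $H^1$ functions that vanish on a nonempty union of boundary facets. We take $\mathcal P=P_1+\operatorname{span}\{|x|^2\}$ and $j=1$.

In both cases $\mu:=m+j\ge2$. The degrees of freedom on $K$ are the integrals $\int_f\partial_\nu^\alpha v$. Here $f$ is a face of codimension $i$, $1\le i\le m$, and $\partial^\alpha_\nu$ is a derivative of order $m-i$ in directions normal to $f$. Case II also has $\int_Kv$. The space $V_h$ consists of the piecewise $\mathcal P$ functions whose degrees of freedom are single-valued and vanish on the Dirichlet boundary.

Let $D_h$ and $a_h$ be the piecewise versions of $D$ and $a$, and put $\|v\|_h^2=a_h(v,v)$. The eigenvalues of $a_h$ relative to $b$ on $V_h$ are denoted by $\lambda_{k,h}$.

Unless stated otherwise, the constants $c$, $C$ and those hidden in $\lesssim$ depend only on $m$, $n$, shape regularity, and upper and lower bounds for $\mathcal C$ and $\rho$. In particular, they do not depend on $k$ or $\Omega$.

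Let $\Pi$ be the canonical interpolation and write $\hat v=v-\Pi v$. It is known [12, 22] that $\|\cdot\|_h$ is a norm on $V_h$ and that, for $v\in H^m(K)$,
$$(\mathcal CD^m\hat v,D^mp)_K=0\quad(p\in\mathcal P), \tag{2.2}$$
$$\|D^l\hat v\|_K\lesssim h_K^{m-l}\|D^m\hat v\|_K\quad(0\le l\le m). \tag{2.3}$$
In Case II, $\hat v$ also has zero mean on each $K$. In both cases it follows that
$$|b(v,\hat v)|\lesssim\omega(v)\|\hat v\|_h,\qquad \omega(v):=\|h^\mu D^jv\|. \tag{2.4}$$

We shall use the uniform *$N$-fold subdivision* [10]. It cuts each simplex $T$ into $N^n$ simplices of diameter $\approx\operatorname{diam}T/N$. It preserves conformity, and it preserves shape regularity uniformly in $N$.

## 3. An abstract criterion for lower bounds

In this section $V_h$ may be any nonconforming space. We use three conditions.

**(H1)** $\|\cdot\|_h$ is a norm on $V_h$.

**(H2)** A linear map $\Pi:V\to V_h$ satisfies $a_h(\hat v,\Pi v)=0$, where $\hat v=v-\Pi v$.

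**(H3)** There is $\delta\le1$ such that $2\lambda_kb(v,\hat v)\le\delta\,\eta(v)^2$ for all $v\in E_k$, where
$$\eta(v)^2:=\|\hat v\|_h^2+s(v),\qquad s(v):=\lambda_kb(v,v)-a(v,v)\ge0 .$$

The identity below is a form of the one in [1], and its use on $E_k$ follows [5, 19]. Keeping the term $s(v)$ lets us treat all of $E_k$ without a spectral gap.

**Theorem 3.1.** *Under (H1)–(H3), $\Pi$ is injective on $E_k$, and*
$$\lambda_{k,h}\le\lambda_k-(1-\delta)\min_{0\ne v\in E_k}\frac{\eta(v)^2}{b(\Pi v,\Pi v)}.$$

*Proof.* For $v\in E_k$, conditions (H2) and (H3) give
$$\lambda_kb(\Pi v,\Pi v)-\|\Pi v\|_h^2=\eta(v)^2-2\lambda_kb(v,\hat v)+\lambda_kb(\hat v,\hat v)\ge(1-\delta)\eta(v)^2+\lambda_kb(\hat v,\hat v).$$
If $\Pi v=0$, this forces $v=\hat v=0$. Now apply the minimum-maximum principle to the $k$-dimensional space $\Pi E_k$. ∎

## 4. The Morley–Wang–Xu and enriched Crouzeix–Raviart elements

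Let $\mathcal M$ be an auxiliary partition of $\Omega$ into shape-regular simplices $T$ of diameter $R_T$, and put $R=\max R_T$. It need not be related to $\mathcal T_h$. Let $\overline h_T$ and $\underline h_T$ be the largest and smallest diameters of the elements of $\mathcal T_h$ that overlap $T$. Define
$$\theta=\max_{T\in\mathcal M}\frac{\overline h_T^{\,\mu}}{\underline h_T\,R_T^{\mu-1}}. \tag{4.1}$$
For example, if $h\approx R_T/N$ on every $T$, then $\theta\approx N^{1-\mu}$. Note that $\theta\le1$ implies $\overline h_T\le R_T$.

The following saturation estimate is proved in the appendix.

**Lemma 4.1.** *There is a constant $\theta_1\in(0,1]$ such that, if $\theta\le\theta_1$ and $\lambda_kR^{2m}\le1$, then*
$$\lambda_k\,\omega(v)\lesssim\theta\,\eta(v)\quad\text{for all }v\in E_k.$$

**Theorem 4.2.** *In Cases I and II there are constants $\theta_0,c>0$ with the following property. If $\theta\le\theta_0$ and $\lambda_kR^{2m}\le1$, then $k\le\dim V_h$ and*
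$$\lambda_{k,h}\le\lambda_k-c\,\theta^{-2}\lambda_k\big(\lambda_k^{1/(2m)}h_{\min}\big)^{2\mu}<\lambda_k .$$

*Proof.* Conditions (H1) and (H2) hold by Section 2. By (2.4) and Lemma 4.1, $2\lambda_kb(v,\hat v)\le C\theta\,\eta(v)^2$. Thus (H3) holds with $\delta=1/2$ when $\theta_0$ is small enough.

Put $\kappa=\lambda_k^{1/(2m)}$, so that $\kappa h_{\max}\le1$. Let $v\in E_k$ with $b(v,v)=1$. Since $\|\hat v\|_h\le\kappa^m$, (2.3) gives $b(\Pi v,\Pi v)\lesssim1$. By Theorem 3.1 it remains to show
$$\eta(v)\gtrsim\theta^{-1}\kappa^m(\kappa h_{\min})^\mu .$$
If $s(v)\le\lambda_k/2$, then $\|D^jv\|\gtrsim\kappa^j$, and this follows from Lemma 4.1. Otherwise $\eta(v)\gtrsim\kappa^m$, and it follows from $\theta\ge(\kappa h_{\min})^{\mu-1}\ge(\kappa h_{\min})^\mu$. ∎

**Corollary 4.3.** *The following hold in Cases I and II.*

*(a) On any shape-regular mesh, $\lambda_{k,h}<\lambda_k$ whenever $\lambda_k^{(\mu-1)/(2m)}h_{\max}^\mu\le c\,h_{\min}$.*

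*(b) On quasi-uniform meshes, $\lambda_kh_{\max}^{2m}\le c$ implies*
$$\lambda_k-\lambda_{k,h}\gtrsim h_{\max}^2\,\lambda_k^{1+1/m}.$$
*In particular, this holds for all $k\le c'\dim V_h$, with some $c'>0$.*

*(c) There is a constant $N_0$ with the following property. Let $\mathcal T_h$ be the $N$-fold subdivision of any shape-regular mesh, with $N\ge N_0$. Then $\lambda_{k,h}<\lambda_k$ whenever $\lambda_kh_{\max}^{2m}\le c$.*

*In (a) and (b) the constants also depend on $\Omega$ and the boundary conditions, and in (b) on the quasi-uniformity constant.*

*Proof.* For (a) and (b), subdivide a fixed triangulation of $\Omega$ to obtain $\mathcal M$ with $1\lesssim\kappa R_T\le1$. This is possible since $\lambda_k\ge\lambda_1>0$. Then $\theta\lesssim\kappa^{\mu-1}h_{\max}^\mu/h_{\min}$, and Theorem 4.2 applies. The last claim of (b) follows from $\dim V_h\lesssim h_{\max}^{-n}$ and $\lambda_k\lesssim k^{2m/n}$. The latter bound is obtained from $k$ test functions with disjoint supports.

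For (c), let $\mathcal M$ be the $\lfloor N/N_0\rfloor$-fold subdivision of the initial mesh. Then $\theta\lesssim N_0^{1-\mu}$ and $R\lesssim N_0h_{\max}$. ∎

**Remark 4.4.** Each smallness condition on the eigenvalue has the form $\lambda_k\le\Lambda$. For the conclusion $\lambda_{k,h}\le\lambda_k$ it suffices to check the computable condition $\lambda_{k,h}\le\Lambda$, since $\lambda_k>\Lambda$ then gives the conclusion trivially. The bounds also pass to any larger space satisfying (H1), such as the quadratic element of [12, Section 7.2].

## 5. An explicit condition for the Morley element

Let $m=n=2$, $\mathcal C=I$ and $\rho=1$. In this section $h$ stands for $h_{\max}$, and $\ell$ is the smallest altitude of the triangles. On every triangle,
$$\|\hat v\|_K\le0.074\,h_K^2\|D^2\hat v\|_K,\qquad\|\nabla\hat v\|_K\le0.35\,h_K\|D^2\hat v\|_K. \tag{5.1}$$
The first estimate follows from the verified constant $0.07353$ of [17]. The second is in [6, Theorem 2.1].

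**Theorem 5.1.** *For any triangulation of any polygon, $\lambda_{k,h}\le\lambda_k$ holds if*
$$125\,\min\{\lambda_k,\lambda_{k,h}\}\,h^{10}\le\ell^6 .$$

*Proof.* By Remark 4.4 and a dilation, we may assume that $\lambda_k=1$ and $h^{5/2}\le0.3\,\ell^{3/2}$. Then $h\le0.3$.

Suppose that (H3) with $\delta=1$ fails for some $v\in E_k$ with $\|v\|=1$. Put $e=\|\hat v\|_h$ and $t=0.148h^2<0.014$. By (5.1), $e^2+s(v)<te$, so $e<t$. The piecewise constant field $\tau_h=D_h^2\Pi v$ therefore satisfies
$$\|\tau_h\|^2=1-s(v)-e^2>1-t^2>0.999. \tag{5.2}$$

We first measure how far a step function is from the biharmonic functions. For any biharmonic $G$ on a disc $B$ centered at the origin,
$$\|\operatorname{sign}x_2-G\|_B\ge\gamma|B|^{1/2},\qquad\gamma^2=1-\frac{80}{9\pi^2}>0.315^2. \tag{5.3}$$
Indeed, for odd $i$, the mode $\sin i\varphi$ carries the fraction $8/(\pi i)^2$ of $\|\operatorname{sign}x_2\|_B^2$. The same mode of $G$ lies in $\operatorname{span}\{r^i,r^{i+2}\}$. The relative distance of $1$ from this span in $L^2(r\,dr)$ is $i/(i+4)$. Summing $8\pi^{-2}(i+4)^{-2}$ over odd $i$ gives $\gamma^2$.

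For an interior edge $F$, let $B_F$ be the disc of radius $\ell/2$ about its midpoint. It lies in the union $\omega_F$ of the two adjacent triangles, so at most three discs overlap. The function $g=\Delta^2v$ belongs to $E_k$, and $\|D^2g\|\le1$.

Solve $\Delta^2w=D^2g$ componentwise in $H_0^2(B_F)$. The first clamped eigenvalue of the unit disc is at least the square of the first Dirichlet eigenvalue, and hence exceeds $33$. Thus $\|w\|_{B_F}\le h^4\|D^2g\|_{B_F}/500$. Since $D^2v-w$ is biharmonic, (5.3) bounds the jump of $\tau_h$ across $F$:
$$\tfrac\gamma2|B_F|^{1/2}\,\big|[\tau_h]_F\big|\le\|D^2v-\tau_h\|_{B_F}+\|w\|_{B_F}.$$
Summing over $F$ and using $e+h^4/500\le0.1482h^2$, we get
$$\Big(\sum_F\big|[\tau_h]_F\big|^2\Big)^{1/2}\le\frac{4\sqrt3}{\gamma\sqrt\pi\,\ell}\,0.1482\,h^2. \tag{5.4}$$

Let $\xi_F$ be the mean of $\nabla v$ on $F$. It equals the midpoint value of $\nabla_h\Pi v$. The edge midpoint rule and $|\omega_F|\ge|F|\ell$ give
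$$\sum_F|F|^2|\xi_F|^2\le\frac{3h}{\ell}\|\nabla_h\Pi v\|^2 .$$
Moreover $\|\nabla v\|^2\le\|v\|\|\Delta v\|\le1$, so $\|\nabla_h\Pi v\|\le1+0.35he\le1.002$. Integration by parts and (5.4) now yield
$$\|\tau_h\|^2=(\tau_h,D^2v)=\sum_F|F|\,[\tau_h]_F\nu_F\cdot\xi_F\le\frac{12\cdot0.1482\cdot1.002}{\gamma\sqrt\pi}\,\frac{h^{5/2}}{\ell^{3/2}}<0.96 .$$
This contradicts (5.2). Hence (H3) holds, and Theorem 3.1 applies. ∎

## 6. The Crouzeix–Raviart element

The Crouzeix–Raviart element is the Morley–Wang–Xu element with $m=1$. It can overestimate eigenvalues on very coarse meshes [5]. We show that overestimation can persist under uniform refinement, so Case I cannot be extended to $m=1$. The comparison with Raviart–Thomas fields used below is familiar from [13, 14].

**Theorem 6.1.** *There are a triangulation $\mathcal T_0$ of $\Omega=(0,\pi)^2$ and $c_0>0$ with the following property. For all large $N$, the first Crouzeix–Raviart eigenvalue of the Dirichlet Laplacian on the $N$-fold subdivision of $\mathcal T_0$ satisfies $\lambda_{1,h}\ge\lambda_1+c_0N^{-2}$.*

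*Proof.* We have $\lambda_1=2$ and $u=\frac2\pi\sin x_1\sin x_2$. For fixed $\mathcal T_0$, the normalized discrete eigenfunction, with suitable sign, satisfies $\|u-u_h\|=O(N^{-2})$; see [3].

Let $\Pi_0$ be the projection onto piecewise constants, and let $\sigma$ be the lowest order Raviart–Thomas interpolant of $\nabla u$. Since $\operatorname{div}\sigma=-2\Pi_0u$,
$$(\Pi_0\sigma,\nabla_hu_h)=2(\Pi_0u,u_h),\qquad(\sigma,\nabla u)=2(\Pi_0u,u).$$
Expanding $\|\Pi_0\sigma-\nabla_hu_h\|^2\ge0$ therefore gives
$$\lambda_{1,h}-2\ge\|\sigma-\Pi_0\sigma\|^2-\|\nabla u-\sigma\|^2+4(\Pi_0u,u_h-u). \tag{6.1}$$
The last term is $O(N^{-3})$, because $(u,u_h-u)=-\frac12\|u-u_h\|^2$.

On a triangle with centroid $x_K$ we have $\sigma-\Pi_0\sigma=-(\Pi_0u)(x-x_K)$. So the first term of (6.1) is at least $\|h\Pi_0u\|^2/36$. Next, $D^2u+uI$ has zero diagonal and off-diagonal entries $g=\frac2\pi\cos x_1\cos x_2$. The interpolation reproduces multiples of $x$, so $\|\nabla u-\sigma\|^2\le C\|hg\|^2+O(N^{-4})$. If $h_0$ is the meshsize function of $\mathcal T_0$, then $h=h_0/N$ and
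$$\liminf_{N\to\infty}N^2(\lambda_{1,h}-2)\ge\tfrac1{36}\|h_0u\|^2-C\|h_0g\|^2, \tag{6.2}$$
where $C$ depends only on the smallest angle of $\mathcal T_0$.

Let $x_0$ be the center of $\Omega$, and put $w(x)=\max\{\varepsilon-|x-x_0|,\varepsilon^3\}$ for small $\varepsilon>0$. Partition $\Omega$ into the maximal dyadic squares $Q$ with $\operatorname{diam}Q\le\min_Qw$. Since $w$ is $1$-Lipschitz, maximality gives $w\le4\operatorname{diam}Q$ on $Q$. Hence touching squares differ in size by a factor of at most $4$.

Join the center of each square to all corners of squares lying on its boundary. This gives a conforming mesh $\mathcal T_0$ with $h_0\approx w$ and with angles bounded below independently of $\varepsilon$. Since $u(x_0)\ne0$ and $|g|\le|x-x_0|^2$, we have $\|h_0u\|^2\gtrsim\varepsilon^4$ and $\|h_0g\|^2\lesssim\varepsilon^6$. Thus the right-hand side of (6.2) is positive for small $\varepsilon$. ∎

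## 7. New nonconforming elements of arbitrary order

In this section we work in Case I or II with $V=H_0^m(\Omega)$ and $\rho=1$. Fix a degree $q\ge2m$, on which the constants may depend. Let $\mathcal M$ be any conforming shape-regular mesh, and let $\mathcal T_h$ be its $N$-fold subdivision. For $T\in\mathcal M$, let $V_h(T)$ be the space of Section 2 on the subdivision of $T$, without boundary conditions.

### 7.1. The element

The *moments* of $v$ on $T$ are
$$\int_Tv\,\pi,\qquad\int_f\partial_\nu^\alpha v\,\pi\qquad(\pi\in P_q),$$
where $f$ is a face of $T$ of codimension $i$, $1\le i\le m$, and $|\alpha|\le m-i$. Functionals of this type are used for the virtual elements of [9]. If $v$ is only piecewise $H^m$, we take its trace on each small face in $f$ from one fixed adjacent element in $T$. We need two facts.

**(F1)** Let $v\in H^m(T)$. If its moments vanish on $f$ and on the subfaces of $f$, then $\int_f\pi\,\partial^\alpha v=0$ for $\pi\in P_q$ and *all* derivatives of order $|\alpha|\le m-i$. This follows by downward induction on $i$, integrating tangential derivatives by parts. Consequently, if all moments vanish, then $(\mathcal CD^mv,D^m\psi)_T=0$ for $\psi\in P_q$.

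**(F2)** Polynomials of degree $q^*=q+m(n+1)$ attain all values of the moments. To see this, associate with each face $f$ the functions $\beta_f^m\,\chi\,\pi$, with $\pi\in P_q(f)$. Here $\beta_f$ is the product of the barycentric coordinates that do not vanish on $f$, and $\chi$ is a monomial of degree at most $m-i$ in the remaining ones. For $f=T$ take $\chi=1$. Ordered by $\dim f$ and $\deg\chi$, these functions have a block triangular moment matrix with invertible diagonal blocks.

Let $Yv\in P_{q^*}(T)$ be the combination of these functions that has the same moments as $v$. If $R_T=1$, then $\|Yv\|_{H^m(T)}$ is bounded by a constant times the size of the moments. Define
$$X(T)=\{z\in P_{q^*}(T)+V_h(T):\ (\mathcal CD_h^m(z-Yz),D^m\psi)_T=0\ \text{ for all }\psi\in P_q\}.$$
The constraint is a patch test of degree $q$. By (F1), $P_{q^*}(T)\subset X(T)$.

The new space $W_h$ consists of the functions that lie in $X(T)$ for each $T$, and whose face moments are single-valued and vanish on $\partial\Omega$. Let $\lambda_k^*$ be the eigenvalues of $a_h$ relative to $b$ on $W_h$. Neither bilinear form is modified.

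### 7.2. An interpolation that decreases the energy

In the next lemma, all forms and norms are taken over $T$.

**Lemma 7.1.** *For $N$ larger than a constant, there is a linear map $\mathcal I:H^m(T)\to X(T)$ that preserves the moments, reproduces $P_q$, and satisfies*
$$\|\mathcal Iv\|_h^2+cN^{-2}\min_{\psi\in P_q}\|v-\psi\|_h^2\le\|v\|_h^2. \tag{7.1}$$

*Proof.* Scale so that $R_T=1$. Put $\mathcal W=\{w\in H^m(T):Aw\in P_q\}$ and $d(w)=\min_{p\in\mathcal P}\|D^m(w-p)\|$.

*Step 1: saturation on $\mathcal W$.* For $w\in\mathcal W$, Lemmas A.1 and A.2 give
$$d(w)\lesssim N\big(\|\hat w\|_h+N^{-\mu}\|D^jAw\|\big).$$
By (A.2) with $\pi=Aw$, we have $\|D^jAw\|\lesssim d(w)$. Since $\mu\ge2$, for large $N$ we obtain
$$d(w)\lesssim N\|\hat w\|_h\qquad(w\in\mathcal W). \tag{7.2}$$

*Step 2: the moments of $\hat v$ are small.* Let $v\in H^m(T)$, and let $f$ have codimension $i$. The trace inequality and (2.3) give
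$$\|D_h^l\hat v\|_f\lesssim N^{l+i/2-m}\|\hat v\|_h\qquad(l\le m-i).$$
For $l<m-i$ the exponent is at most $-3/2$. For $|\alpha|=m-i$, the function $\partial^\alpha_\nu\hat v$ has zero mean on each small face, which gains a factor $N^{-1}$ in the moments. The volume moments are $\lesssim N^{-\mu}\|\hat v\|_h$, as in (2.4). Therefore
$$\|Y\hat v\|_h\lesssim N^{-3/2}\|\hat v\|_h. \tag{7.3}$$
Regard $T$ as a single element of Section 2. Its degrees of freedom vanish on $Y\hat v$, since they are sums of degrees of freedom of $\hat v$ on small simplices. By (2.2), $a(Y\hat v,p)=0$ for $p\in\mathcal P$.

The function $Zv=\hat v-Y\hat v$ has zero moments. Define
$$B(v,w)=a_h(Zv,w)=a_h(\hat v,\hat w)-a(Y\hat v,w).$$
This form vanishes if either argument lies in $\mathcal P$. For $w\in\mathcal W$, (7.2) and (7.3) give $|a(Y\hat w,w)|\lesssim N^{-1/2}\|\hat w\|_h^2$. Thus, for large $N$,
$$B(w,w)\ge\tfrac78\|\hat w\|_h^2,\qquad\|Zw\|_h^2\le\tfrac54\|\hat w\|_h^2\qquad(w\in\mathcal W). \tag{7.4}$$
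In particular, $B$ is positive definite on $P_q/\mathcal P$.

*Step 3: the construction.* Given $v$, let $w\in H^m(T)$ have the least energy among functions with the same moments. Then $\|v\|_h^2=\|w\|_h^2+\|v-w\|_h^2$. Testing with the functions in $C_0^\infty(T)$ that are orthogonal to $P_q$ shows that $w\in\mathcal W$.

Choose $\psi\in P_q$, unique modulo $\mathcal P$, such that $w_1=w-\psi$ satisfies $B(w_1,\cdot)=0$ on $P_q$. Set
$$\mathcal Iv=w-Zw_1=\psi+\Pi w_1+Y\hat w_1 .$$
This function has the same moments as $v$. For $\psi'\in P_q$, (F1) gives
$$a_h(\mathcal Iv-Y\mathcal Iv,\psi')=a(w-Yw,\psi')-B(w_1,\psi')=0,$$
so $\mathcal Iv\in X(T)$. If $v\in P_q$, then $w=v$ by (F1), and hence $\mathcal Iv=v$.

Since $B(w_1,w)=B(w_1,w_1)$, (7.4) yields
$$\|\mathcal Iv\|_h^2=\|w\|_h^2-2B(w_1,w_1)+\|Zw_1\|_h^2\le\|w\|_h^2-\tfrac12\|\hat w_1\|_h^2 .$$
By (7.2), the distance from $v$ to $P_q$ is $\lesssim\|v-w\|_h+N\|\hat w_1\|_h$. This proves (7.1). ∎

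### 7.3. Lower bounds and convergence

Fix one admissible $N$, so that $R\approx h_{\max}$. The passage from (7.1) to a lower bound follows [8, 20], where the analogous inequality is enforced by a small stabilization parameter.

**Theorem 7.2.** *There is a constant $c>0$ such that $\lambda_k^*\le\lambda_k$ whenever $\min\{\lambda_k,\lambda_k^*\}R^{2m}\le c$. If the eigenfunctions of $\lambda_k$ lie in $H^{q+1}(\Omega)$, then*
$$0\le\lambda_k-\lambda_k^*=O\big(R^{2(q+1-m)}\big)\qquad(R\to0).$$

*Proof.* Applied on each $T$, the map $\mathcal I$ sends $V$ to $W_h$. Let $P$ be the $L^2$ projection onto the space $P_q(\mathcal M)$ of piecewise polynomials. Let $\zeta(v)$ be the distance from $v$ to that space in $\|\cdot\|_h$. Since $P\mathcal Iv=Pv$, the Poincaré inequality gives
$$\|v\|^2=\|Pv\|^2+\|v-Pv\|^2\le\|\mathcal Iv\|^2+CR^{2m}\zeta(v)^2 .$$
For $v\in E_k$, (7.1) then yields, with a constant $c_1>0$,
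$$\|\mathcal Iv\|_h^2\le\lambda_k\|\mathcal Iv\|^2-(c_1-C\lambda_kR^{2m})\zeta(v)^2 .$$
If $C\lambda_kR^{2m}<c_1$, these two inequalities show that $\mathcal I$ is injective on $E_k$ and that $\lambda_k^*\le\lambda_k$. The version with $\lambda_k^*$ follows as in Remark 4.4.

We prove the rate in three steps. From now on, constants may depend on $\Omega$ and on the eigenspace. Put $t=q+1-m$.

*Step 1: stability.* By (2.3) and the discrete Poincaré inequality on $V_h(T)$, each $z\in H^m(T)+V_h(T)$ has a $p\in P_{m-1}$ with
$$\|D_h^l(z-p)\|_T\lesssim R_T^{m-l}\|D_h^mz\|_T\qquad(l\le m). \tag{7.5}$$
Together with Lemma 7.1, this gives $\|v-\mathcal Iv\|\lesssim R^m\|v-\mathcal Iv\|_h\lesssim R^m\zeta(v)$.

For $z\in W_h$, put $y=p+Y(z-p)$ on each $T$. Then $\|y\|_h\lesssim\|z\|_h$ and $\|z-y\|\lesssim R^m\|z\|_h$. Moreover, $z-y$ is orthogonal to $P_q(\mathcal M)$ in both $a_h$ and $L^2$. The canonical interpolant $z_0$ of $y$ on $\mathcal M$ lies in the space of Section 2 on $\mathcal M$. By (2.2) and (2.3),
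$$\|z_0\|_h\le\|z\|_h,\qquad\|z-z_0\|\lesssim R^m\|z\|_h .$$
Hence $\|z\|\lesssim\|z\|_h$ on $W_h$.

Let $S$, $S^*$ and $S_0$ be the solution operators in $L^2$ for $V$, $W_h$ and the space of Section 2 on $\mathcal M$. We have $(Sg,g)^{1/2}=\sup_{v}(g,v)/\|v\|_h$, and likewise for the other two. The preceding estimates therefore give
$$(Sg,g)^{1/2}-CR^m\|g\|\le(S^*g,g)^{1/2}\le(S_0g,g)^{1/2}+CR^m\|g\| .$$
The classical elements satisfy $\|S-S_0\|\to0$ [12, 22]. Hence $\|S-S^*\|\to0$.

*Step 2: consistency.* Let $u$ be a normalized eigenfunction of $\lambda_k$, and put $\mathcal E(z)=a_h(u,z)-\lambda_k(u,z)$. Orthogonality to $P_q(\mathcal M)$ gives
$$|\mathcal E(z-y)|\lesssim R^t\|z\|_h,\qquad|\mathcal E(\mathcal Iu-u)|\lesssim R^{2t}.$$
Integration by parts writes $\mathcal E(y)$ as a sum over the facets $F$ of $\mathcal M$ and over $l<m$. Each term pairs derivatives of $u$ of order $2m-1-l$ with the jump $[D^ly]$.

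By (F1), these jumps are orthogonal to $P_q(F)$. Repeated use of the Poincaré inequality on $F$ bounds their $L^2(F)$ norms by $C(\operatorname{diam}F)^{m-l-1/2}$ times the energy norm of $y$ on the adjacent simplices. Subtracting polynomial approximations of the derivatives of $u$, we get $|\mathcal E(y)|\lesssim R^t\|z\|_h$. Thus $|\mathcal E(z)|\lesssim R^t\|z\|_h$ on $W_h$.

*Step 3: the eigenvalue error.* Put $u^*=\lambda_kS^*u$. Strang's lemma and Step 1 give $\|u-u^*\|_h+\|u-u^*\|\lesssim R^t$. Since $\mathcal E(u)=0$,
$$\lambda_k(u,u-u^*)=\|u-u^*\|_h^2+2\mathcal E(u^*-\mathcal Iu)+2\mathcal E(\mathcal Iu-u)=O(R^{2t}).$$
For self-adjoint compact operators with $\|S-S^*\|\to0$, [2, Theorem 7.3] bounds the eigenvalue error by a constant times
$$\sup_u\big(|((S-S^*)u,u)|+\|(S-S^*)u\|^2\big),$$
where $u$ ranges over the normalized eigenfunctions of $\lambda_k$. Both terms are $O(R^{2t})$. ∎

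## 8. Conclusion and comments

For the elements of Cases I and II, the lower bound property follows from a resolution condition on the mesh, with no assumption on the eigenfunctions. The same mechanism produces Galerkin methods of arbitrary order. It requires $\mu\ge2$, whereas the Crouzeix–Raviart element corresponds to $\mu=1$.

Some limits should be stated. We have evaluated the constants only in Theorem 5.1, and its condition is much more restrictive than the one for the stabilized scheme of [6]. The number $N$ in Section 7 has not been computed, and we make no claim about the cost of those elements. We do not know whether the initial refinements in Corollary 4.3(c) are necessary. The Wilson and enriched rotated $Q_1$ elements, which are treated in [12], are not covered.

## Appendix A. The saturation estimate

We first bound the jumps of $D_h^m\Pi v$ by the interpolation error. The jumps then control the distance of $v$ from $\mathcal P$ on a large simplex. The eigenvalue equation finally bounds that distance from below. The test functions are modeled on the bubble technique of a posteriori analysis [21].

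For $v\in H^m(\Omega)$, put $\tau=D^mv$ and $\tau_h=D_h^m\Pi v$. Define
$$J^2=\sum_Fh_F\|[\tau_h]\|_F^2,\qquad d_T(v)=\min_{p\in\mathcal P}\|D^m(v-p)\|_T,$$
where $F$ runs over the interior facets of $\mathcal T_h$ and $h_F=\operatorname{diam}F$. Define $J_T$ in the same way, with each integral restricted to the part of $F$ in the interior of $T$.

**Lemma A.1.** *If $Av=g_1+g_2$ with $g_1\in H^j(\Omega)$ and $g_2\in L^2(\Omega)$, then*
$$J\lesssim\|\hat v\|_h+\|h^\mu D^jg_1\|+\|h^mg_2\| .$$

*Proof.* Fix $F$ and scale so that $h_F=1$. Choose coordinates with $F\subset\{x_n=0\}$ and with its centroid at the origin. The two adjacent elements contain a ball $B$ about the origin of radius $\approx1$. Take $\chi\in C_0^\infty(B)$ with $0\le\chi\le1$ and $\chi=1$ on the concentric ball of half the radius.

The jump $\zeta$ of a component $\tau_{h,\alpha}$ is an affine function of $x_1,\dots,x_{n-1}$. Put $\phi=x_n^{2m-1}\chi\zeta$. Among the derivatives of $\phi$ of order less than $2m$, only $\partial_n^{2m-1}\phi$ can be nonzero on $F$. Also $A\tau_{h,\alpha}=0$ on each side of $F$. Integration by parts and ellipticity therefore give
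$$|(\tau_{h,\alpha},A\phi)|\approx\int_F\chi\zeta^2\approx\|\zeta\|_F^2 .$$
On the other hand, $(\partial^\alpha v,A\phi)=(-1)^m(Av-p,\partial^\alpha\phi)$ for any $p\in P_{m-1}$. Since $\|\phi\|_{H^{2m}}\lesssim\|\zeta\|_F$, we obtain
$$\|\zeta\|_F\lesssim\|\tau-\tau_h\|_B+\min_{p\in P_{m-1}}\|Av-p\|_B\lesssim\|\tau-\tau_h\|_B+\|D^jg_1\|_B+\|g_2\|_B .$$
Rescale and sum over $F$. ∎

**Lemma A.2.** *If $\underline h_T\le R_T$, then*
$$d_T(v)\lesssim\frac{R_T}{\underline h_T}\big(\|D_h^m\hat v\|_T+J_T\big).$$

*Proof.* Scale so that $R_T=1$, and call the right-hand side $M$. Let $\Psi\in H_0^1(T)$ be a tensor field of order $m+1$, extended by zero, and trace-free in Case II. On each element, $\nabla\tau_h$ vanishes in Case I and is a multiple of the identity in Case II. Hence
$$(\tau,\operatorname{div}\Psi)=(\tau-\tau_h,\operatorname{div}\Psi)+\sum_F\int_F[\tau_h]\cdot\Psi\nu_F .$$
The trace and Friedrichs inequalities give $\sum_Fh_F^{-1}\|\Psi\|_F^2\lesssim\underline h_T^{-2}\|\nabla\Psi\|^2$. Therefore
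$$|(\tau,\operatorname{div}\Psi)|\lesssim M\|\nabla\Psi\|. \tag{A.1}$$

We use Bogovskiĭ's theorem [11, Section III.3]. For $l=0,1$, every $\varphi\in H_0^l(T)$ with zero mean equals $\operatorname{div}\Phi$ for some $\Phi\in H_0^{l+1}(T)^n$ with $\|\Phi\|_{H^{l+1}}\lesssim\|\varphi\|_{H^l}$. In Case I, (A.1) and the case $l=0$ show that $\tau$ is within $CM$ of its mean in $L^2(T)$. This proves the claim.

In Case II, let $\varphi\in H_0^1(T)$ have zero mean, and take $\Phi$ from the case $l=1$. The field $\Psi_{il}=\partial_i\Phi_l-\frac1n\delta_{il}\varphi$ is trace-free, and $\operatorname{div}\Psi=(1-\frac1n)\nabla\varphi$. So (A.1) gives $|(\tau,\nabla\varphi)|\lesssim M\|\nabla\varphi\|$.

Fix a bubble function $\chi\in H_0^1(T)$ with integral one. Choose $\gamma\in\mathbb R$ so that $\tau'=\tau-\gamma x$ satisfies $(\tau',\nabla\chi)=0$. The field $x$ is orthogonal to $\nabla\varphi$ if $\varphi$ has zero mean, and to $\operatorname{div}\Psi$ if $\Psi$ is trace-free. Any $\Psi\in H_0^1(T)$ splits stably into a trace-free part, a part $\varphi I$ with $\varphi$ of zero mean, and a multiple of $\chi I$. Hence (A.1) holds for $\tau'$ and all $\Psi$. As before, $\tau'$ is within $CM$ of a constant. The fields $\gamma x+\text{const}$ are the gradients of $\mathcal P$, so the claim follows. ∎

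For the next lemma, let $R_T=1$ and let $\beta$ be the product of the barycentric coordinates of $T$. For a polynomial $\pi$ of bounded degree, put $\phi_\pi=(-\operatorname{div})^j(\beta^\mu D^j\pi)\in H_0^m(T)$. Equivalence of norms and integration by parts give
$$\|\phi_\pi\|_{H^m}\lesssim\|D^j\pi\|_T,\qquad b(\pi,\phi_\pi)\gtrsim\|D^j\pi\|_T^2,\qquad a(p,\phi_\pi)=0\quad(p\in\mathcal P). \tag{A.2}$$
In Case II the last identity holds because $\Delta p$ is constant and $\phi_\pi$ has zero mean.

**Lemma A.3.** *If $Av=\rho(\lambda v-r)$ with $r\in L^2$ and $0<\lambda R_T^{2m}\le1$, then*
$$\lambda R_T^\mu\|D^jv\|_T\lesssim d_T(v)+R_T^m\|r\|_T .$$

*Proof.* Scale so that $R_T=1$ and $\lambda\le1$. Since $P_{m-1}\subset\mathcal P$, there is $p\in\mathcal P$ with $\|v-p\|_{H^m(T)}\lesssim d_T(v)$. By the equation and (A.2),
$$\lambda b(p,\phi_p)=\lambda b(p-v,\phi_p)+a(v-p,\phi_p)+b(r,\phi_p).$$
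Thus $\lambda\|D^jp\|_T\lesssim d_T(v)+\|r\|_T$. The triangle inequality finishes the proof. ∎

**Proof of Lemma 4.1.** Write $v=\sum_{i\le k}c_iu_i$ and put $r=\sum_{i\le k}(\lambda_k-\lambda_i)c_iu_i$. Then
$$Av=\rho(\lambda_kv-r),\qquad b(r,r)\le\lambda_ks(v).$$
Hence $R^m\|r\|\lesssim\eta(v)$. Since $h_{\max}\le R$, Lemma A.1 gives $J\lesssim\eta(v)+\lambda_k\omega(v)$.

On each $T\in\mathcal M$, Lemmas A.3 and A.2 and definition (4.1) give
$$\lambda_k\|h^\mu D^jv\|_T\lesssim\Big(\frac{\overline h_T}{R_T}\Big)^\mu\big(d_T(v)+R^m\|r\|_T\big)\lesssim\theta\big(\|D_h^m\hat v\|_T+J_T+R^m\|r\|_T\big).$$
Squaring and summing over $T$, we find
$$\lambda_k\omega(v)\le C\theta\big(\eta(v)+\lambda_k\omega(v)\big).$$
For $\theta\le\theta_1:=\min\{1,1/(2C)\}$, the last term is absorbed on the left. ∎
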